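\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
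\newcommand{\Ga}{\mathbb{G}_{\mathrm a}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\Dih}{\mathrm{D}_8}
\newcommand{\Kl}{\mathrm{PSL}_2(\FF_7)}
\newcommand{\FK}{F^{\mathrm{Kl}}}
\newcommand{\bx}{\mathbf{x}}

\title{Prime Fano threefolds of genus 12\\ and their finite automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all automorphism groups of prime Fano threefolds of genus~12 over an algebraically closed field of any characteristic. There are twelve of them, and the finite ones embed into the Klein group of order~168. In characteristic other than 2 and 3 we also list the threefolds with more than two automorphisms.
\end{abstract}

\tableofcontents

\section{Introduction}

The base field $\kk$ is algebraically closed of characteristic $p\ge0$. A \emph{prime Fano threefold of genus}~12 is a smooth projective threefold $X$ whose anticanonical class is ample, generates $\Pic(X)$, and has degree~22. By $\Aut(X)$ we mean the group of $\kk$-points of its automorphism scheme.

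Over $\CC$, Kuznetsov and Prokhorov~\cite{KP} described the isomorphism classes and the automorphism groups of those $X$ that carry a $\Gm$-action. Together with~\cite{MU,Pro90,DKK,KPS} this settles the case of infinite $\Aut(X)$; see~\cite{DFK,Fuj} for other approaches. Ito, Kanemitsu, Takamatsu and Tanaka~\cite{IKTT} extended these results to all characteristics. Less was known about finite groups. Over $\CC$ they act faithfully on the plane that parameterizes conics on $X$~\cite{KPS}, and the threefold with an action of the Klein group $\Kl$ appears in~\cite{Pro12,CS}. In this paper we remove every assumption on the group.

\begin{theorem}\label{main}
The automorphism group of a prime Fano threefold of genus~$12$ is one of the following twelve groups, where $\Dih$ is the dihedral group of order~$8$.
\[
\begin{array}{c|ccccccccc}
\Aut(X)&1&\ZZ/2&(\ZZ/2)^2&\fS_3&\Dih&\ZZ/3&\ZZ/4&\fS_4&\Kl\\ \hline
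\text{number of moduli}&6&4&3&2&2&1&1&1&0\\
\text{excluded }p&&&&&&&2&&7
\end{array}
\]
\[
\begin{array}{c|ccc}
\Aut(X)&\Gm\rtimes\ZZ/2&\Ga\rtimes\ZZ/4&\PGL_2\\ \hline
\text{number of moduli}&1&0&0\\
\text{excluded }p&&2,5&2,5
\end{array}
\]
Each group occurs if and only if $p$ is not excluded for it, and each group with no moduli then occurs for a single threefold. In particular, if $\Aut(X)$ is finite, it embeds into $\Kl$.
\end{theorem}

The second table is the result of~\cite{KP,KPS,IKTT}, which we use. The first table is, as far as we know, new already over $\CC$.

To describe the isomorphism classes we need some notation. Let $S=\kk[x,y,z]$. A \emph{quartic} is a linear function $F\colon S_4\to\kk$, and we set $F_{ijk}=F(x^iy^jz^k)$. For $p\ne2,3$ we identify $F$ with the form $\sum F_{ijk}\,\xi^i\eta^j\zeta^k/(i!\,j!\,k!)$ in the dual variables. Mukai's construction, recalled in Section~\ref{sec:quartics}, attaches a threefold $X_F$ to a sufficiently nondegenerate quartic. We use the following quartics, whose remaining coefficients are zero:
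\begin{equation}\label{eq:forms}
\begin{aligned}
\Phi(a,b,c;d,e)&:&&(F_{202},F_{121},F_{040},F_{310},F_{013})=(a,b,c,d,e),\\
\Psi(a,b,c;f,g)&:&&(F_{202},F_{121},F_{040},F_{400},F_{004})=(a,b,c,f,g),\\
\Theta(\alpha,\beta,\gamma)&:&&(F_{400},F_{040},F_{004})=(\alpha,\beta,\gamma),\quad F_{220}=F_{202}=F_{022}=1,\\
\FK&:&&F_{310}=F_{031}=F_{103}=1.
\end{aligned}
\end{equation}
We also need two parameterized curves:
\[
\Gamma_4=\left\{\Bigl(\tfrac{\alpha(\alpha+1)}2,\ \tfrac{(\alpha-3)^2}{(\alpha+1)^2}\Bigr)\right\}_{\alpha\ne-1},
\qquad
\Gamma_3=\left\{\Bigl(\tfrac{\rho(\rho^2+1)}{3(\rho^2-3)},\ \tfrac{\rho^2-2}{3\rho},\ \tfrac{(\rho^2+4)(\rho^2-3)}{3\rho^3}\Bigr)\right\}_{\rho^2\ne0,3}.
\]

\begin{theorem}\label{main2}
Assume $p\ne2,3$. The prime Fano threefolds of genus~$12$ with more than two automorphisms are exactly the threefolds $X_F$ in the following table.
\[
\renewcommand{\arraystretch}{1.2}
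\begin{array}{l|l|l}
\Aut(X_F)&F&\text{conditions}\\ \hline
\PGL_2&\Psi(1,1,6;0,0)&p\ne5\\
\Ga\rtimes\ZZ/4&\Psi(1,1,6;1,0)&p\ne5\\
\Gm\rtimes\ZZ/2&\Psi(1,1,t;0,0)&t\ne1,2,6\\
\Kl&\FK&p\ne7\\
\fS_4&\Theta(\alpha,\alpha,\alpha)&\alpha\ne\pm1,\pm2,3,\quad\alpha^2+\alpha+2\ne0\\
\Dih&\Psi(1,1,t;1,s)&t\ne1,\quad s\ne0,1,\quad(t-2)^2\ne st^2,\quad(t,s)\notin\Gamma_4\\
\fS_3&\Phi(a,b,c;1,ab-1)&ac-b^2=1,\quad ab\ne1,\quad b\ne a,c,\quad(a,b,c)\notin\Gamma_3\\
(\ZZ/2)^2&\Theta(\alpha,\beta,\gamma)&\alpha,\beta,\gamma,1\text{ distinct},\quad\alpha\beta\gamma-\alpha-\beta-\gamma\ne\pm2\\
\ZZ/4&\Psi(1,1,t;1,0)&t\ne1,2,6\\
\ZZ/3&\Phi(1,1,t;1,0)&t\ne1,2
\end{array}
\]
Two threefolds in the same row are isomorphic if and only if their parameters agree, where $(a,b,c)$ is taken up to a common sign and $(\alpha,\beta,\gamma)$ up to permutation.
\end{theorem}

In Section~\ref{sec:quartics} we translate the problem into one about quartics. The finite groups are bounded in Proposition~\ref{prop:finite}, Theorem~\ref{main2} is proved in Lemmas~\ref{lem:torus}--\ref{lem:four}, and Proposition~\ref{prop:moduli} completes the proof of Theorem~\ref{main}.

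\section{Threefolds and quartics}\label{sec:quartics}

The relation between threefolds of genus~12 and plane quartics is due to Mukai~\cite{Muk92,Muk04}, and its treatment by syzygies to Schreyer~\cite{Sch}. The smoothness question was also considered by Mukai, see~\cite[Theorem~5.4]{Muk02} and~\cite{Muk04}. We need this relation for every threefold and every $p$, with a computable smoothness criterion, so we include proofs.

Write $(x_1,x_2,x_3)=(x,y,z)$, put $A=S_1^\vee$, and let $V$ be a vector space of dimension~7. A \emph{net} is an expression $M=\sum x_iM_i$, where the $M_i$ are alternating forms on $V$. It is \emph{nondegenerate} if $M(a)$ has rank~6 for all $0\ne a\in A$. Let $\mathcal U$ be the tautological bundle on $\Gr(3,V)$, and let $X_M\subset\Gr(3,V)$ be the zero scheme of the section $(M_1,M_2,M_3)$ of $(\Lambda^2\mathcal U^\vee)^{\oplus3}$.

\begin{theorem}[{\cite{Muk92}, \cite[Theorem~1.1]{BKM}, \cite[Theorem~1.2]{KT}}]\label{thm:mukai}
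Every prime Fano threefold of genus~$12$ over $\kk$ is isomorphic to $X_M$ for a nondegenerate net $M$.
\end{theorem}

Let $M$ be nondegenerate. The kernel of $M(a)$ is spanned by the vector $\kappa(a)$ of its signed $6\times6$ Pfaffians. The map $\kappa\colon\PP(A)\to\PP(V)$ is given by cubics without common zeros, so it contracts no line. Thus
\begin{equation}\label{eq:pencil}
\text{no nonzero vector of $V$ is killed by a pencil of forms $M(a)$.}
\end{equation}
Hence $\kappa$ is injective. Differentiating $M(a)\kappa(a)=0$ and using~\eqref{eq:pencil} again, we see that it is a closed embedding.

By the Buchsbaum--Eisenbud theorem~\cite{BE}, a homogeneous ideal of height~3 is Gorenstein if and only if it is generated by the submaximal Pfaffians of a homogeneous alternating matrix of odd size, and this matrix is then the middle map of its resolution. For the ideal $I$ of Pfaffians of $M$ the resolution is
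\[
0\to S(-7)\to V\otimes S(-4)\xrightarrow{\ M\ }V^\vee\otimes S(-3)\to S\to S/I\to0.
\]
So $V^\vee=I_3$, and $S/I$ is Gorenstein with Hilbert function $(1,3,6,3,1)$. The projection $S_4\to(S/I)_4\cong\kk$ is a quartic $F_M$, defined up to a scalar, and $I_3=\{f\in S_3\mid F_M(fS_1)=0\}$.

The \emph{catalecticant} $\Cat(F)$ is the determinant of the bilinear form $(f,g)\mapsto F(fg)$ on $S_2$ in the monomial basis. It is an $\SL_3$-invariant of degree~6, and $\Cat(F_M)\ne0$.

\begin{lemma}\label{lem:net}
Every quartic $F$ with $\Cat(F)\ne0$ is of the form $F_M$ for a nondegenerate net $M$. Up to a scalar, $M$ is the only alternating matrix whose rows form a basis of the linear syzygies of $V^\vee=I_3$.
\end{lemma}

\begin{proof}
The annihilator $I$ of $F$ is a Gorenstein ideal of socle degree~4 containing no quadrics. Its resolution is self-dual, so a minimal generator of degree $j$ gives a syzygy of degree $7-j$. All syzygies have degree at least~4, hence $j=3$. Thus $I$ has seven cubic generators and linear syzygies, and~\cite{BE} provides $M$.

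Another such matrix is $M'=Mg$ with $g\in\GL(V)$. Transposing, we get $M'=g^TM$. So $g^T$ preserves the module of syzygies and induces a graded endomorphism of $I$, which must be a scalar.
\end{proof}

We can therefore write $X_F$ for $X_M$. An element of $\PGL_3$ that takes $F$ to a multiple of $F'$ induces an isomorphism $X_F\to X_{F'}$.

Next we define a second invariant. Let $\bx=(x,y,z)^T$, and consider the 15-dimensional space $\mathcal B$ of symmetric matrices of linear forms
\[
B=\begin{pmatrix}l&w&v\\ w&m&u\\ v&u&n\end{pmatrix},\qquad l_1=m_2=n_3=0,
\]
where the index $i$ denotes the coefficient of $x_i$. Put
\[
Q_F(B)=F\bigl(\bx^T\adj(B)\,\bx\bigr),\qquad \Disc(F)=2^{-13}\det\bigl(\text{Hessian matrix of }Q_F\bigr).
\]
This is a polynomial of degree~15 in the $F_{ijk}$, a priori with rational coefficients. Four coefficients of $\bx^T\adj(B)\bx$ are
\begin{equation}\label{eq:coeff}
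\begin{aligned}
x^4&:&&m_1n_1-u_1^2,\\
x^3y&:&&m_1n_2-2u_1u_2+2u_1v_1-2w_1n_1,\\
x^2z^2&:&&-(u_3-w_1)^2+2u_1w_3-2v_1m_3-2v_3m_1,\\
xy^2z&:&&l_3n_1+2(u_2v_3+u_3v_2+u_2w_2+v_1w_2+v_2w_1-v_1v_3-w_3n_2-u_1l_2).
\end{aligned}
\end{equation}
The others are obtained by permuting $(x,y,z)$, $(l,m,n)$, $(u,v,w)$ and $(1,2,3)$ simultaneously. For instance, $Q_{\FK}$ is the orthogonal sum of $m_1n_2+n_2l_3+l_3m_1$ and the three cyclic shifts of $2(v_1u_1-u_1u_2-u_2l_2)$. Hence $\Disc(\FK)=1$. Note also that $\Cat(\FK)=\pm1$.

\begin{proposition}\label{prop:smooth}
The polynomial $\Disc$ is an $\SL_3$-invariant with integer coefficients. If $\Cat(F)\ne0$, then $X_F$ is a prime Fano threefold of genus~$12$ if and only if $\Disc(F)\ne0$.
\end{proposition}

\begin{proof}
Call a nondegenerate net \emph{regular} if the section defining $X_M$ is transverse to the zero section. Nondegenerate nets form an open subscheme $\mathcal N\subset\mathbb A^{63}_\ZZ$. Over its irreducible open subset of regular nets the $X_M$ form a smooth projective family, which contains the complex prime Fano threefolds of genus~12 by Theorem~\ref{thm:mukai}. So every member is a connected threefold with $b_2=1$ and $(-K)^3=22$, and $-K$ is the Pl\"ucker class by adjunction. The Picard group of a Fano threefold is torsion free (see~\cite{SB,Tan} for $p>0$) and 22 is cube free, so every member is prime. Conversely, if $X_M$ is a smooth threefold, then $M$ is regular. It remains to decide when $M$ is regular.

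\smallskip
\emph{Step 1. The net $M$ is regular if and only if the quadric in $\PP(V^{\oplus3})$ given by
\[
q_M(\mathsf u_1,\mathsf u_2,\mathsf u_3)=M_1(\mathsf u_2,\mathsf u_3)+M_2(\mathsf u_3,\mathsf u_1)+M_3(\mathsf u_1,\mathsf u_2)
\]
is smooth.} The singular points of this quadric are given by $q_M=0$ and
\begin{equation}\label{eq:sym}
M_i\mathsf u_j=M_j\mathsf u_i\quad\text{in $V^\vee$, for all $i,j$.}
\end{equation}
Transversality fails at $U\in X_M$ when some nonzero $(\omega_1,\omega_2,\omega_3)\in(\Lambda^2U)^{\oplus3}$ annihilates the image of the differential. After choosing bases of $A$ and $U$, we may assume that the first $r$ of the $\omega_i$ are the first $r$ of $\mathsf u_2\wedge\mathsf u_3$, $\mathsf u_3\wedge\mathsf u_1$, $\mathsf u_1\wedge\mathsf u_2$, and that the others vanish. For $r=1$ the condition gives $M_1\mathsf u_2=M_1\mathsf u_3=0$, contradicting nondegeneracy. For $r=2$ it gives $M_1\mathsf u_3=M_2\mathsf u_3=0$, contradicting~\eqref{eq:pencil}. For $r=3$ it is exactly~\eqref{eq:sym}, and $q_M=0$ because $U$ is isotropic.

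Conversely, take a singular point of the quadric. If the $\mathsf u_i$ are dependent, we may assume $\mathsf u_3=0$. Then $\mathsf u_1,\mathsf u_2\in\ker M_3$, so we may also assume $\mathsf u_2=0$, and $\mathsf u_1$ violates~\eqref{eq:pencil}. Thus they span a 3-space $U$. The expression $M_i(\mathsf u_j,\mathsf u_k)$ is symmetric in $i,j$ and alternating in $j,k$. So it vanishes when two indices agree, and otherwise equals $\pm q_M=0$. Hence $U\in X_M$, and transversality fails at $U$.

\smallskip
\emph{Step 2. The case $p=0$.} Put $f_{ij}=M_j\mathsf u_i\in I_3$. Since $M$ identifies $V$ with the space of linear syzygies, the solutions of~\eqref{eq:sym} correspond bijectively to the symmetric matrices $f=(f_{ij})$ with entries in $I_3$ and $f\bx=0$.

Let $J$ be the matrix of the vector product with $\bx$. It gives the sequence $0\to\mathcal O(-1)\to\mathcal O^3\to\Omega(2)\to0$ on $\PP^2$, and hence
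\[
0\to\mathcal O^3\to(\operatorname{Sym}^2\mathcal O^3)(1)\to(\operatorname{Sym}^2\Omega)(5)\to0.
\]
Taking sections, we see that $B\mapsto JBJ^T$ maps the symmetric matrices of linear forms onto the symmetric matrices of cubics with $f\bx=0$. The kernel consists of the matrices $\bx\mathbf c^T+\mathbf c\bx^T$ with $\mathbf c\in\kk^3$, and $\mathcal B$ is a complement to it. Moreover,
\[
2\,\bx^T\adj(B)\bx=\tr(BJBJ^T).
\]
So $Q_F$ is naturally a form on the quotient by this kernel, which shows that $\Disc$ is invariant. A matrix $B$ lies in its radical if and only if $F(\tr(B'JBJ^T))=0$ for all symmetric matrices $B'$ of linear forms, that is, if and only if the entries of $JBJ^T$ lie in $I_3$. Thus $Q_F$ and $q_M$ have isomorphic radicals.

\smallskip
\emph{Step 3. The net of $\FK$ is regular for every $p$.} Here $I_3$ has the basis
\[
e_0=xyz,\qquad(e_1,e_2,e_3)=(x^2z,\ y^2x,\ z^2y),\qquad(f_1,f_2,f_3)=(x^3-y^2z,\ y^3-z^2x,\ z^3-x^2y).
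\]
By Lemma~\ref{lem:net}, $M$ is the sum of $x(e_0\wedge f_3+f_2\wedge e_3+e_2\wedge e_1)$ and its two cyclic shifts. So $q_M$ is a sum of 18 monomials with coefficients $\pm1$. Viewed as edges of a graph on the 21 variables, they form the triangle $e_1(\mathsf u_2),e_2(\mathsf u_3),e_3(\mathsf u_1)$ and the three cyclic shifts of the path
\[
f_3(\mathsf u_2),\ e_0(\mathsf u_3),\ f_1(\mathsf u_1),\ e_2(\mathsf u_2),\ e_1(\mathsf u_3),\ f_3(\mathsf u_1).
\]
The triangle gives a smooth conic and each path gives a unimodular form. Hence the quadric is smooth.

\smallskip
\emph{Step 4. Arbitrary $p$.} Let $D$ be a primitive integer polynomial proportional to $\Disc$. The spaces $(S/I)_4$ form a line bundle on the reduced scheme $\mathcal N$, so $M\mapsto F_M$ is a morphism $\mathcal N\to\PP^{14}_\ZZ$. Consider the zero set of $D(F_M)$ and the set of non-regular nets. By Step~1 the latter is the zero set of the half-discriminant of $q_M$, so both sets have pure codimension one. Neither contains a fibre of $\mathcal N\to\operatorname{Spec}\ZZ$, by Lemma~\ref{lem:net} and Step~3 respectively. These fibres are irreducible, so each set is the closure of its part in characteristic~0. By Step~2 the two sets coincide. Now Step~3 shows that no prime divides $D(\FK)$, so $D=\pm\Disc$.
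\end{proof}

We call $F$ \emph{admissible} if $\Cat(F)\Disc(F)\ne0$, and write $F\sim F'$ if $F$ and $F'$ lie in one $\GL_3$-orbit.

\begin{proposition}\label{prop:iso}
If $F$ and $F'$ are admissible, every isomorphism $X_F\to X_{F'}$ is induced by a unique element of $\PGL_3$ that takes $F$ to a multiple of $F'$.
\end{proposition}

\begin{proof}
We first describe the conics on $X=X_F$; compare~\cite[Proposition~B.4.1]{KPS}. For $0\ne\mathsf v\in V$ let $X_{\mathsf v}\subset X$ be the scheme of subspaces containing $\mathsf v$, and let $\mathsf v^\perp$ be the orthogonal of $\mathsf v$ for all forms of the net. Then $X_{\mathsf v}$ is cut out in $\Gr(2,\mathsf v^\perp/\mathsf v)$ by three linear equations. Note that $X$ contains no surfaces of degree~1 or~2. If $\mathsf v\notin\kappa(\PP(A))$, this Grassmannian is a plane, and $X_{\mathsf v}$ is contained in a line. If $\mathsf v=\kappa(a)$, it is a four-dimensional quadric by~\eqref{eq:pencil}, and $X_{\mathsf v}$ is a conic $C_a$. These conics form a flat family over $\PP(A)$.

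For any conic $C\subset X$ we have $\chi(\mathcal U|_C)=1$. The nonzero elements of $H^0(\mathcal U|_C)\subset V$ are the vectors $\mathsf v$ with $C\subset X_{\mathsf v}$. They lie on the surface $\kappa(\PP(A))$, which contains no lines. So $h^0(\mathcal U|_C)=1$, $h^1(\mathcal U|_C)=0$, and $C=C_a$ for a unique $a$. By base change, $a$ is given by a morphism in any flat family of conics over a reduced base. Applying this to an isomorphism $\varphi\colon X_F\to X_{F'}$ and to its inverse, we get $g\in\PGL_3$ with $\varphi(C_a)=C'_{g(a)}$.

For $U\in X$ let $Z_U\subset\PP(A)$ be the scheme of conics through $U$. It is defined by the four-dimensional space of cubics $U^\perp\subset V^\vee=I_3$. As $U$ is isotropic, these Pfaffians are the maximal minors of the $3\times4$ block of $M$ that pairs $U$ with $V/U$. For general $U$ the scheme $Z_U$ is finite, so $U^\perp=H^0(\mathcal I_{Z_U}(3))$ by the Hilbert--Burch theorem. Since $g(Z_U)=Z_{\varphi(U)}$, the element $g$ takes $U^\perp$ to $\varphi(U)^\perp$ for general $U$. These spaces span $I_3$, because $X\ne X_{\mathsf v}$ for all $\mathsf v$. Therefore $g$ takes $I_3$ to $I'_3$ and $F$ to a multiple of $F'$, and it induces $\varphi$. It is unique because it is recovered from the action on conics.
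\end{proof}

Thus isomorphism classes of prime Fano threefolds of genus~12 correspond to $\GL_3$-orbits of admissible quartics. For the quartics~\eqref{eq:forms} admissibility is explicit.

\begin{lemma}\label{lem:formulas}
Up to sign, the two invariants take the following values:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
&\Cat&\Disc\\ \hline
\Phi&(ac-b^2)(ab-de)^2&(ab-de)^3(b^3-cde)(a^2c-2ab^2+bde)^2\\
\Psi&b^2(ac-b^2)(a^2-fg)&ab^6(a^2-fg)^2\bigl((ac-2b^2)^2-c^2fg\bigr)\\
\Theta&\alpha\beta\gamma-\alpha-\beta-\gamma+2&4(\alpha-1)(\beta-1)(\gamma-1)(\alpha\beta\gamma-\alpha-\beta-\gamma-2)
\end{array}
\]
\end{lemma}

\begin{proof}
The catalecticants are immediate. For $\Disc$ we use~\eqref{eq:coeff}. The form $Q_\Phi$ is the sum of
\[
b\,l_3n_1-2d\,w_1n_1-2e\,u_3l_3-a(u_3-w_1)^2+2b\,v_2(u_3+w_1)-c\,v_2^2,
\]
with Hessian $\pm2^5(ab-de)(b^3-cde)$, and the pairing of $(m_1,u_2,v_1,l_2,w_3)$ with $(m_3,w_2,v_3,n_2,u_1)$ by the first of the matrices
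\[
\begin{pmatrix}0&0&-2a&d&0\\0&2b&2b&0&-2d\\-2a&2b&-2b&0&2d\\ e&0&0&c&-2b\\0&-2e&2e&-2b&2a\end{pmatrix},
\qquad
\begin{pmatrix}0&0&-2a&f\\0&2b&2b&0\\-2a&2b&-2b&0\\ g&0&0&b\end{pmatrix}.
\]
Their determinants are $-2^4(ab-de)(a^2c-2ab^2+bde)$ and $-2^3b^2(a^2-fg)$.

The form $Q_\Psi$ is the sum of the pairing of $(m_1,u_2,v_1,l_3)$ with $(m_3,w_2,v_3,n_1)$ by the second matrix, a form in $u_3,v_2,w_1$ with Hessian $2^5ab^2$, and a form in $l_2,n_2,u_1,w_3$ with Hessian $\pm4((ac-2b^2)^2-c^2fg)$.

The form $Q_\Theta$ is the sum of a form in $u_1,v_2,w_3$ with Hessian $-8(\alpha\beta\gamma-\alpha-\beta-\gamma-2)$ and the three cyclic shifts of $\alpha m_1n_1-2w_2n_1-2v_3m_1-(v_3-w_2)^2$, whose Hessian is $16(1-\alpha)$.
\end{proof}

\section{Automorphisms}\label{sec:aut}

Let $F$ be admissible and put $G_F=\{g\in\SL_3\mid gF=F\}$. If $g\in\SL_3$ and $gF=\lambda F$, then $\lambda^6=\lambda^{15}=1$ by the invariance of $\Cat$ and $\Disc$. So $\lambda^3=1$, and exactly one scalar multiple of $g$ lies in $G_F$. By Proposition~\ref{prop:iso},
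\begin{equation}
\Aut(X_F)\cong G_F.
\end{equation}
We write elements of $\SL_3$ as substitutions, omitting the variables they fix, and set $T=\{\diag(\lambda,1,\lambda^{-1})\}$. The infinite groups are known.

\begin{theorem}[{\cite{KP,KPS}, \cite[Theorem~1.1]{IKTT}}]\label{thm:infinite}
If $X$ is a prime Fano threefold of genus~$12$ and $\Aut(X)$ is infinite, then as a reduced algebraic group it is $\Gm\rtimes\ZZ/2$, $\Ga\rtimes\ZZ/4$, or $\PGL_2$. Each of the last two groups occurs for exactly one threefold if $p\ne2,5$, and for none otherwise.
\end{theorem}

\begin{lemma}\label{lem:ss}
Let $g\in G_F$ be semisimple. In suitable coordinates one of the following holds:
\begin{enumerate}
\item[\rm(i)] $g\in T$, and either $g$ has order at most~$4$ or $T\subset G_F$;
\item[\rm(ii)] $g=\diag(\epsilon,\epsilon^4,\epsilon^2)$ for a primitive seventh root of unity $\epsilon$, and $F=\FK$.
\end{enumerate}
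\end{lemma}

\begin{proof}
If 1 is an eigenvalue of $g$, we may assume $g\in T$. The weights of $T$ on $S_4$ lie between $-4$ and $4$, which gives~(i).

Assume that the multiset $E=\{\lambda_1,\lambda_2,\lambda_3\}$ of eigenvalues does not contain~1. The eigenvalues on $S_2$ form the multiset $E^2+E^{-1}$, where powers are taken elementwise. Since $g$ preserves a nondegenerate bilinear form on $S_2$, we have
\[
E^2+E^{-1}=E^{-2}+E.
\]
If $E=\{-1,\lambda,-\lambda^{-1}\}$, then $E^2=E^{-2}$ and so $E=E^{-1}$, which is impossible as $\lambda\ne\pm1$. Hence no $\lambda_i$ is $\pm1$, and $E$ is disjoint from $E^{-1}$. It follows that $E=E^2$. Squaring permutes the $\lambda_i$ without fixed points, hence cyclically, and $g$ is as in~(ii). The invariant monomials are $x^3y$, $y^3z$, $z^3x$. As $\Cat(F)\ne0$, the quartic $F$ is nonzero on each of them, and we rescale the coordinates.
\end{proof}

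For the rest of this section we assume that $G=G_F$ is finite.

\begin{lemma}\label{lem:invol}
If $p\ne2$, the centralizer of an involution in $G$ embeds into $\Dih$.
\end{lemma}

\begin{proof}
Take the involution $\diag(-1,1,-1)$. The bilinear form $F(y^2\ell\ell')$ on $\langle x,z\rangle$ is a diagonal block of the catalecticant matrix, hence nondegenerate. An element of the centralizer acts by some $h\in\GL_2$ on $\langle x,z\rangle$ and by $\det(h)^{-1}$ on $y$. So $h$ multiplies this form by $\det(h)^2$. Taking determinants gives $\det(h)^2=1$, so $h$ is orthogonal. The rotations in the centralizer form a cyclic group containing $-1$, of order at most~4 by Lemma~\ref{lem:ss}.
\end{proof}

The next two lemmas deal with unipotent elements and are not needed when $p=0$.

\begin{lemma}\label{lem:odd}
Let $p$ be odd and let $1\ne u\in G$ be unipotent. Then $p=3$, the element $u$ has a single Jordan block, and it generates its centralizer in $G$.
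\end{lemma}

\begin{proof}
If $F$ is invariant under the transvection $x\mapsto x+z$, it vanishes on $z\cdot\kk[y,z]_3$ and on $xz\cdot\kk[y,z]_2$. The rows $z^2$ and $yz$ of the catalecticant matrix then vanish outside the column $x^2$, which is impossible. So $G$ has no transvections, and $u$ has a single block.

Let $p\ge5$. View $F$ as a form in $\xi,\eta,\zeta$, with $u$ acting by $\xi\mapsto\xi+\eta+\zeta/2$, $\eta\mapsto\eta+\zeta$. Put $q=\eta^2-2\xi\zeta$ and set $\zeta=1$. The ring of invariants of $\kk[\xi,\eta]=\kk[q,\eta]$ is $\kk[q,\eta^p-\eta]$. If $\xi,\eta$ have weights $2,1$, then $F$ has weighted degree at most~8. So it is a combination of the polynomials $q^i(\eta^p-\eta)^j$ with $2i+pj\le8$. Here $j\le1$, so their ordinary degrees $2i+pj$ are distinct. As $\deg F\le4$, the form $F$ is a combination of $\zeta^4$, $\zeta^2q$, $q^2$. It is then $\Ga$-invariant, a contradiction.

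Let $p=3$ and take $u\colon x\mapsto x+y-z$, $y\mapsto y+z$. We impose invariance on the fifteen monomials, in order of increasing degree in $x$. This shows that the $u$-invariant quartics form the five-dimensional space
\begin{equation}\label{eq:char3}
\begin{gathered}
F_{004}=F_{013}=F_{031}=F_{112}=0,\qquad F_{040}=F_{022}=-F_{103}=-F_{301}=m,\\
F_{121}=b,\qquad F_{202}=b-m,\qquad F_{310}=F_{211}=-F_{130}=n,
\end{gathered}
\end{equation}
with $b,m,n,F_{220},F_{400}$ arbitrary. If $m=n=0$, each $T$-weight component of $F$ is $u$-invariant. Then $F$ is fixed by all $T$-conjugates of $u$, and $G$ is infinite. So $(m,n)\ne(0,0)$; this is the only use of finiteness for $p=3$.

The centralizer of $u$ in $\SL_3$ consists of the substitutions $h\colon x\mapsto x+ty+sz$, $y\mapsto y+tz$. We have
\begin{equation}\label{eq:char3b}
F(h(x^3y))=n+(t^3-t)m,\qquad\text{and}\qquad F(h(x^4))=F_{400}-(t^3-t)n\quad\text{if }m=0.
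\end{equation}
So $h\in G$ implies $t\in\FF_3$. Since $hu^{-t}$ cannot be a transvection, $h=u^t$.
\end{proof}

For $p=2$ consider the transvections
\[
\tau_1\colon x\mapsto x+y,\qquad\tau_2\colon y\mapsto y+z,\qquad\tau_3\colon x\mapsto x+z.
\]
They generate a group $\Dih$, with four-subgroups $H'=\langle\tau_1,\tau_3\rangle$ and $H''=\langle\tau_2,\tau_3\rangle$.

\begin{lemma}\label{lem:two}
Let $p=2$.
\begin{enumerate}
\item[\rm(i)] A Sylow $2$-subgroup of $G$ is conjugate in $\GL_3$ to $1$, $\langle\tau_3\rangle$, $H'$, $H''$, or $\Dih$.
\item[\rm(ii)] If $F=\Phi(a,b,c;d,e)$ and the subgroup $\ZZ/3\subset T$ normalizes a four-subgroup of $G$, then $ac=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\ell\in\langle y,z\rangle$, invariance under $x\mapsto x+\ell$ is equivalent to
\begin{equation}\label{eq:transv}
F(\ell\cdot\kk[y,z]_3)=0,\qquad F(x^2\ell\ell')=F(x\ell^2\ell')\quad\text{for all }\ell'\in\langle y,z\rangle.
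\end{equation}
Assume $\tau_3\in G$. We make four observations, using that $F(z^2S_2)\ne0$.

(a) If $x\mapsto x+\lambda z$ lies in $G$, then $\lambda\in\FF_2$. Otherwise~\eqref{eq:transv} gives $F_{202}=F_{103}=F_{112}=0$, and hence $F(z^2S_2)=0$.

(b) If $\tau_1\in G$, then $F$ vanishes on $\kk[y,z]_4$. By~\eqref{eq:transv}, the substitution $x\mapsto x+sy+tz$ lies in $G$ if and only if
\[
\begin{pmatrix}F_{220}&F_{211}\\F_{211}&F_{202}\end{pmatrix}\begin{pmatrix}s^2+s\\t^2+t\end{pmatrix}=0.
\]
As $G$ is finite, the matrix is invertible, so the condition is $s,t\in\FF_2$.

(c) If $\tau_2\in G$, then $F$ also vanishes on $z\cdot\kk[x,z]_3$. So $F(z^2\ell^2)=0$ for all $\ell\in S_1$, and $F_{211}=F_{121}=F_{112}\ne0$. Suppose that $x\mapsto x+sz$, $y\mapsto y+tz$ lies in $G$. It fixes $tx+sy$, so
\[
0=F(z(tx+sy)^3)=st(s+t)F_{112}.
\]
By (a), applied to the three involutions of $H''$, this substitution lies in $H''$.

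(d) An element of order~4 is conjugate to $u\colon x\mapsto x+y$, $y\mapsto y+z$, and $u^2=\tau_3$. The $u$-invariant quartics form the five-dimensional space given by~\eqref{eq:transv} for $\ell=z$ and
\[
F_{202}=F_{040}=0,\qquad F_{121}=F_{112},\qquad F_{301}=F_{220}+F_{130}.
\]
Let $u\in G$. Then $F_{112}\ne0$. The substitution $x\mapsto x+\lambda y$, $y\mapsto y+\lambda z$ commutes with $u$, preserves $F_{220}$, and adds $(\lambda^2+\lambda)F_{112}$ to $F_{130}$. So we may assume $F_{130}=F_{220}$. Then $\tau_1\in G$ by~\eqref{eq:transv}, and $\Dih\subset G$.

Now let $P$ be a Sylow 2-subgroup. In suitable coordinates it consists of substitutions $h\colon x\mapsto x+sy+rz$, $y\mapsto y+tz$, and $h^2$ is $x\mapsto x+stz$. If $P$ has exponent~2, then one of the additive functions $s,t$ vanishes on $P$, and (a)--(c) give~(i). Otherwise we may assume $P\supset\Dih$ by (d). The commutators of $h$ with $\tau_1$ and $\tau_2$ are $x\mapsto x+tz$ and $x\mapsto x+sz$. So (a) gives $s,t\in\FF_2$, and then also $r\in\FF_2$. Thus $P=\Dih$.

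In (ii) the four-subgroup is conjugate to $H'$ or $H''$. In the first case its fixed plane in $S_1$ is $\ZZ/3$-invariant, hence a coordinate plane. By (b), $F$ vanishes on $x^2z^2$ or on $y^4$. In the second case the common image of the operators $\tau-1$, for its involutions $\tau$, is spanned by $x$, $y$ or $z$, and (c) gives the same conclusion.
\end{proof}

\begin{proposition}\label{prop:finite}
If $G=G_F$ is finite, it is one of the nine groups in the first table of Theorem~\ref{main}, and $p$ is not excluded for it. If $G\cong\Kl$, then $F\sim\FK$.
\end{proposition}

\begin{proof}
Every element of $G$ is semisimple or unipotent. For odd $p$ this follows from Lemma~\ref{lem:odd}. For $p=2$ it holds because nontrivial semisimple elements have distinct eigenvalues, by Lemma~\ref{lem:ss}. So the orders of elements lie in $\{1,2,3,4,7\}$, and order~7 occurs only if $p\ne7$ and $F\sim\FK$.

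For $r\in\{3,7\}$ there is no subgroup $(\ZZ/r)^2$. If $r=p$, this is Lemma~\ref{lem:odd}. If $r\ne p$, such a subgroup is the whole $r$-torsion of a maximal torus of $\SL_3$. It then contains $\diag(\epsilon,\epsilon,\epsilon^{-2})$ with $\epsilon$ of order $r$, contradicting Lemma~\ref{lem:ss}. By Lemmas~\ref{lem:invol} and~\ref{lem:two}, a Sylow 2-subgroup embeds into $\Dih$. Therefore $|G|$ divides $168$.

Over $\CC$ the quartic $\FK$ is the Klein quartic. It is fixed by Klein's group $\Kl\subset\SL_3(\ZZ[e^{2\pi i/7},1/7])$. This group is simple, so it reduces injectively in every characteristic $p\ne7$. Hence $G\cong\Kl$ if 7 divides $|G|$.

Otherwise $G$ is a subgroup of $\Dih$, or has order $3$, $6$, $12$ or $24$. As there are no elements of order~6, the normalizer of a subgroup $\ZZ/3$ is $\ZZ/3$ or $\fS_3$. This settles the orders 3 and~6. For the orders 12 and 24 it shows that $G$ acts faithfully on its four Sylow 3-subgroups, so $G$ is $\fA_4$ or $\fS_4$. Lemma~\ref{lem:two}(i) excludes $\ZZ/4$ for $p=2$. It remains to exclude $\fA_4$.

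Let $p\ne2$. A four-subgroup can be diagonalized, and then $F_{ijk}=0$ unless $i,j,k$ are even. Since $\Cat(F)\ne0$, we have $F_{220}F_{202}F_{022}\ne0$. After rescaling, $F=\Theta(\alpha,\beta,\gamma)$, where
\begin{equation}\label{eq:alpha}
\alpha=\frac{F_{400}F_{022}}{F_{220}F_{202}},\qquad\beta=\frac{F_{040}F_{202}}{F_{220}F_{022}},\qquad\gamma=\frac{F_{004}F_{220}}{F_{202}F_{022}}
\end{equation}
do not depend on the rescaling. An element of order~3 in $\fA_4$ permutes the coordinate axes cyclically. So $\alpha=\beta=\gamma$, and $G$ contains the group $\fS_4$ of signed permutations of determinant~1.

Let $p=2$ and $G\cong\fA_4$. Putting an element of order~3 into $T$, we get $F=\Phi(a,b,c;d,e)$, and $ac=0$ by Lemma~\ref{lem:two}(ii). Then $de\ne0$ by Lemma~\ref{lem:formulas}. After rescaling, $d=e$, so $F$ is symmetric in $x$ and $z$. Thus $\fS_3\subset G$, a contradiction.
\end{proof}

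\section{Isomorphism classes}\label{sec:classes}

We now know that $G_F$ is always one of the twelve groups. In this section all quartics are admissible; the conditions for this are read from Lemma~\ref{lem:formulas}. Let $N\subset\GL_3$ be generated by the diagonal matrices and the transposition of $x$ and $z$. It is the normalizer of $T$, and also of its subgroups $\ZZ/3$ (if $p\ne3$) and $\ZZ/4$ (if $p\ne2$).

For $p\ne2$, in the coordinates $x+\sqrt{-1}z$, $y$, $x-\sqrt{-1}z$ we find
\begin{equation}\label{eq:theta-psi}
\Theta(\alpha,\alpha,\alpha)\sim\Psi(2\alpha+2,\,2,\,\alpha;\,2\alpha-6,\,2\alpha-6).
\end{equation}
For $p\ne3$, let $\omega$ be a primitive cube root of unity. The coordinates $x+\omega y+\omega^2z$, $x+y+z$, $x+\omega^2y+\omega z$ give
\begin{equation}\label{eq:theta-phi}
\Theta(\alpha,\alpha,\alpha)\sim\Phi(\alpha+3,\,\alpha,\,\alpha+6;\,\alpha-3,\,\alpha-3).
\end{equation}
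We first locate the threefolds of Theorem~\ref{thm:infinite}.

\begin{lemma}\label{lem:torus}
\begin{enumerate}
\item[\rm(i)] The group $G_F$ contains a nontrivial torus if and only if $F\sim\Psi(1,1,t;0,0)$. Here $t\ne1,2$, and $t$ is determined by $F$.
\item[\rm(ii)] There is no such torus for $\Phi$ with $(d,e)\ne(0,0)$ and $p\ne3$, for $\Psi$ with $(f,g)\ne(0,0)$ and $p\ne2$, or for $\FK$ with $p\ne7$.
\item[\rm(iii)] For $p\ne2,5$ the groups of $\Psi(1,1,6;0,0)$ and $\Psi(1,1,6;1,0)$ are $\PGL_2$ and $\Ga\rtimes\ZZ/4$. For $t\ne6$ the group in \textup{(i)} is $\Gm\rtimes\ZZ/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G_F$ contains a nontrivial torus, we may assume $T\subset G_F$ by Lemma~\ref{lem:ss}. Then $F=\Psi(a,b,c;0,0)$ with $ab\ne0$, and its $N$-orbit is classified by $t=ac/b^2$. Maximal tori of $G_F$ are conjugate, so~(i) follows.

In this situation the involution $(x,y,z)\mapsto(z,-y,x)$ lies in $G_F$ and inverts $T$. So by Theorem~\ref{thm:infinite} every semisimple element of order greater than~2 lies in a conjugate of $T$ in $G_F$. This fails for the element of Lemma~\ref{lem:ss}(ii). For $\Phi$ and $\Psi$, a torus containing $\ZZ/3\subset T$, respectively $\ZZ/4\subset T$, is diagonal. If it fixes $F$, it equals $T$ because $(a,b,c)\ne0$. This proves~(ii).

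By~\eqref{eq:theta-psi} we have $\Psi(1,1,6;0,0)\sim\Theta(3,3,3)$. The value of the latter on $\ell_1\ell_2\ell_3\ell_4$ is
\[
(\ell_1,\ell_2)(\ell_3,\ell_4)+(\ell_1,\ell_3)(\ell_2,\ell_4)+(\ell_1,\ell_4)(\ell_2,\ell_3)
\]
for the standard scalar product, so it is fixed by $\mathrm{SO}_3\cong\PGL_2$. One of the two root subgroups with respect to $T$ preserves the coefficient of $x^4$ in every element of $S_4$, so it also fixes $\Psi(1,1,6;1,0)$. Now (iii) follows from (i), (ii) and Theorem~\ref{thm:infinite}.
\end{proof}

In each of the twelve groups, the subgroups $\ZZ/3$ (if $p\ne3$) are conjugate, and so are the subgroups $\ZZ/4$ (if $p\ne2$). Under these assumptions on $p$, two quartics of type $\Phi$, or two of type $\Psi$, are therefore equivalent if and only if they lie in one $N$-orbit. Recall also from the proof of Proposition~\ref{prop:finite} that, for $p\ne2$, the group $G_F$ contains $\fS_4$ if and only if $F\sim\Theta(\alpha,\alpha,\alpha)$ for some $\alpha$.

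\begin{lemma}\label{lem:order4}
Let $p\ne2$. The rows $\ZZ/4$ and $\Dih$ of Theorem~\ref{main2} list the threefolds with these groups, each exactly once.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ss}, a quartic with an automorphism of order~4 is equivalent to $\Psi(a,b,c;f,g)$, and $ab\ne0$. We may assume $(f,g)\ne(0,0)$, since otherwise $T\subset G_F$. The $N$-orbit then contains a unique quartic $\Psi(1,1,t;1,s)$, with $t=ac/b^2$ and $s=fg/a^2$. It is admissible when $t\ne1$, $s\ne1$ and $(t-2)^2\ne st^2$. By Lemma~\ref{lem:torus} and Theorem~\ref{thm:infinite}, its group is finite unless $(t,s)=(6,0)$.

If $s=0$, no element of $G_F$ inverts $\ZZ/4$, so a finite $G_F$ equals $\ZZ/4$. If $s\ne0$, we can rescale so that $f=g$, and then $\Dih\subset G_F$. The inclusion is strict if and only if $G_F$ contains $\fS_4$. By~\eqref{eq:theta-psi} this means $(t,s)\in\Gamma_4$.
\end{proof}

\begin{lemma}\label{lem:order3}
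Let $p\ne3$. The row $\ZZ/3$ of Theorem~\ref{main2} lists the threefolds with this group, each exactly once. The threefolds with a finite group containing $\fS_3$ correspond bijectively to the triples $\pm(a,b,c)$ with
\[
ac-b^2=1,\qquad ab\ne1,\qquad b\ne a,c,
\]
via $\Phi(a,b,c;1,ab-1)$. If also $p\ne2$, the group equals $\fS_3$ if and only if $(a,b,c)\notin\Gamma_3$.
\end{lemma}

\begin{proof}
A quartic with an automorphism of order~3 is equivalent to $\Phi(a,b,c;d,e)$. By Lemma~\ref{lem:torus} and Theorem~\ref{thm:infinite}, its group is finite if and only if $(d,e)\ne(0,0)$. Assume this.

If $de=0$, then $ab\ne0$, and the $N$-orbit contains a unique $\Phi(1,1,t;1,0)$. It is admissible when $t\ne1,2$. No element of $G_F$ inverts $\ZZ/3$, so $G_F=\ZZ/3$.

If $de\ne0$, we can rescale so that $d=e$, and then $\fS_3\subset G_F$. The $N$-orbit is classified by $(a,b,c,de)$ up to multiplication by $(\lambda^2,\lambda\nu,\nu^2,\lambda^3\nu)$ with $\lambda,\nu\in\kk^\times$. Since $\Cat(F)\ne0$, we can normalize $ac-b^2=ab-de=1$. What remains is $\lambda^4=1$, $\nu=\lambda$, which acts on $(a,b,c)$ by $\pm1$. With this normalization
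\[
b^3-cde=c-b,\qquad a^2c-2ab^2+bde=a-b,
\]
which gives the stated conditions. Finally, normalizing~\eqref{eq:theta-phi} with $\alpha=\rho^2-2$ gives the curve $\Gamma_3$.
\end{proof}

\begin{lemma}\label{lem:four}
For $p\ne7$ the group of $\FK$ is $\Kl$. For $p\ne2$ the rows $(\ZZ/2)^2$ and $\fS_4$ of Theorem~\ref{main2} list the threefolds with these groups, with the stated identifications.
\end{lemma}

\begin{proof}
For $p\ne7$ the group of $\FK$ contains $\Kl$ and no nontrivial torus. So it is finite, and Proposition~\ref{prop:finite} applies.

By~\eqref{eq:alpha}, pairs consisting of a threefold and a four-subgroup of its automorphism group are classified by the unordered triples $(\alpha,\beta,\gamma)$ for which $\Theta$ is admissible. The four-subgroup is its own normalizer in $G_F$ if and only if $\alpha,\beta,\gamma$ are distinct. Among the twelve groups, only $(\ZZ/2)^2$ has a self-normalizing four-subgroup. This gives the row $(\ZZ/2)^2$.

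The quartic $\Theta(\alpha,\alpha,\alpha)$ is admissible for $\alpha\ne\pm1,\pm2$, and its group is $\fS_4$, $\Kl$, or $\PGL_2$. In the first case $\alpha$ is determined by the normal four-subgroup. By~\eqref{eq:theta-psi} and Lemma~\ref{lem:torus}, the last case occurs exactly for $\alpha=3$.

The Klein group has two conjugacy classes of four-subgroups, both with normalizer $\fS_4$. So for $p\ne7$ it occurs for exactly two values $\alpha\ne\alpha'$. They define the same point of $\Gamma_4$, whence
\[
\alpha+\alpha'=-1,\qquad(\alpha-3)(\alpha'+1)+(\alpha'-3)(\alpha+1)=0.
\]
Thus they are the roots of $\alpha^2+\alpha+2$. For $p=7$ this polynomial is $(\alpha-3)^2$, so it excludes nothing new.
\end{proof}

This proves Theorem~\ref{main2}. To finish the proof of Theorem~\ref{main} we count parameters in all characteristics. The admissible quartics with finite $G_F$ form an open set $\mathcal F\subset\kk^{15}$, in which every $\GL_3$-orbit has dimension~9. An invariant constructible subset of $\mathcal F$ \emph{has $d$ moduli} if its dimension is $9+d$.

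\begin{proposition}\label{prop:moduli}
Each finite group of Theorem~\ref{main} occurs, with the stated number of moduli, whenever $p$ is not excluded for it.
\end{proposition}

\begin{proof}
The groups $\Kl$ and $\ZZ/4$ were treated above, as were $\fS_4$ for $p\ne2$ and $\ZZ/3$ for $p\ne3$.

For a finite subgroup $H\subset\SL_3$ let $L_H$ be the space of $H$-invariant quartics, and $Z_H$ the centralizer of $H$ in $\GL_3$. Let $\mathcal F_H\subset\mathcal F$ be the image of $\GL_3\times(L_H\cap\mathcal F)$. The fibres of this map are finite unions of cosets of $Z_H$. So $\mathcal F_H$, if nonempty, is irreducible and has $\dim L_H-\dim Z_H$ moduli.

By Section~\ref{sec:aut}, each of $\ZZ/2$, $(\ZZ/2)^2$, $\ZZ/3$, $\ZZ/4$ occurs in the finite groups $G_F$ in a single $\GL_3$-conjugacy class, except for the two classes $H'$, $H''$ when $p=2$. The equations found there give, for every $p$,
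\[
\begin{array}{c|cccc}
H&\ZZ/2&(\ZZ/2)^2&\ZZ/3&\ZZ/4\\ \hline
\dim L_H&9&6&5&5\\
\dim Z_H&5&3&3&3
\end{array}
\]
Each of these groups does lie in a finite $G_F$: take $\FK$ if $p\ne7$, and use Theorem~\ref{main2} if $p=7$. So the corresponding loci have $4$, $3$, $2$, $2$ moduli.

Consider $\fS_4$ for $p=2$. By Lemma~\ref{lem:two}(ii) it has at most one modulus. The quartics $\Phi(0,1,c;1,1)$ with $c\ne1$ are admissible, are pairwise inequivalent, and have finite groups containing $\fS_3$, by Lemma~\ref{lem:order3}. By~\eqref{eq:transv} they are also fixed by the four substitutions $y\mapsto y+sx+s^2z$, $s\in\FF_4$. So all of them, with at most one exception, have group $\fS_4$.

A general member of $\mathcal F_{\ZZ/4}$ has a group containing $\Dih$, by Lemma~\ref{lem:order4} or Lemma~\ref{lem:two}(i). A general member of $\mathcal F_{\ZZ/3}$ has a group containing $\fS_3$. For $p\ne3$ this is Lemma~\ref{lem:order3}. For $p=3$ and $m\ne0$ in~\eqref{eq:char3}, we can arrange $n=0$ by~\eqref{eq:char3b}, and then $F$ is fixed by $\sigma=\diag(-1,1,-1)$, which inverts $u$. The groups containing $\fS_4$ account for only one modulus, so $\Dih$ and $\fS_3$ occur with two moduli.

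A finite group on our list that strictly contains $(\ZZ/2)^2$ contains $\ZZ/4$. One that strictly contains $\ZZ/2$ contains $(\ZZ/2)^2$, $\ZZ/3$ or $\ZZ/4$. A nontrivial one contains $\ZZ/2$ or $\ZZ/3$. Comparing dimensions, we see that $(\ZZ/2)^2$, $\ZZ/2$ and the trivial group occur with $3$, $4$ and $6$ moduli.

There remains $\ZZ/3$ for $p=3$. As we saw, it requires $m=0$ in~\eqref{eq:char3}. Conversely, let $m=0$ and $bn\ne0$. The closure of the $T$-orbit of $F$ contains the admissible quartic $\Psi(b,b,0;0,0)$, so $F$ is admissible. By the proof of Lemma~\ref{lem:odd}, $u$ generates its centralizer in $G_F$. The ratio $n/b$ is preserved by $Z_{\langle u\rangle}$ and negated by $\sigma$, so no element of $G_F$ inverts $u$. Among the twelve groups, only $\ZZ/3$ has a self-normalizing subgroup of order~3. So $G_F=\ZZ/3$, and these quartics have $4-3=1$ modulus.
\end{proof}

\section{Concluding remarks}

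Theorem~\ref{main} also determines which finite groups can act.

\begin{corollary}
Let $p=0$. A finite group acts faithfully on some prime Fano threefold of genus~$12$ if and only if it is cyclic, dihedral \textup{(}including $(\ZZ/2)^2$\textup{)}, or one of $\fA_4$, $\fS_4$, $\fA_5$, $\ZZ/7\rtimes\ZZ/3$, $\Kl$.
\end{corollary}

\begin{proof}
These are the finite subgroups of $\PGL_2$ and of $\Kl$. The other ten groups contribute no further finite subgroups.
\end{proof}

\begin{remark}
Lemma~\ref{lem:torus} presents the family of~\cite{KP} as $\PP^1\setminus\{1,2,\infty\}$, with the Mukai--Umemura threefold at $t=6$. The substitution $u=1/(2-t)$ takes these four values to $1,\infty,0$ and $-1/4$, the special values found in~\cite{KP}.
\end{remark}

Two matters in positive characteristic are left aside. For $p=2,3$ we have found all groups and their numbers of moduli, but have not given normal forms for all of them. We have also not determined the scheme structure of the automorphism groups. This is a separate question: for $p=7$ the scheme-theoretic stabilizer of $\FK$ contains the non-reduced group $\mu_7$.

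\end{document}
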